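\documentclass[aps,amsmath,amssymb,11pt]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arctanh}{arctanh}

\begin{document}

\title{Geometrically constrained kinks with arbitrary tails\\ and a sharp condition against fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study kinks in a two-field model in which one field controls the kinetic term of the other. Every smooth profile with positive slope, whatever its tails, is shown to be a minimum energy solution of a model with globally regular evolution. The two constituents of such a kink can be separated at no energy cost, and we determine when power-law tails prevent this. If the two energy densities fall as $|x|^{-1-2s}$ and $|x|^{-1-2r}$, the relative displacement stays bounded under all localized linear perturbations if and only if $r\le s<1/2$. Otherwise it grows, with exponents that we calculate. The long range solution of Bazeia, Marques and Menezes violates the condition for every value of its parameter. We give a closed-form model with the same profile and energy that satisfies it. For a kink on a linear background, we also prove stability under the full nonlinear equations.
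\end{abstract}
\maketitle

\section{Introduction}

Kinks are the simplest topological structures of relativistic field theory \cite{book}. With dimensionless field and coordinates, the basic example in $1+1$ dimensions is
\be
\mathcal L_s=\frac12\partial_\mu\phi\,\partial^\mu\phi-\frac12(1-\phi^2)^2 .
\ee
Its kink is $\phi=\tanh(x)$, which approaches the minima $\pm1$ exponentially. Other potentials lead to power-law, logarithmic, super-exponential or compact tails; see Refs.~\cite{khare,deform,connect,lima}.

A second route keeps the $\phi^4$ self-interaction and lets another field, $\chi$, modify the kinetic term of $\phi$. It was introduced in Ref.~\cite{blm} to simulate geometric constrictions. Bazeia, Marques and Menezes \cite{bmm} used it to build four models, with long range, double exponential, half-compact and compact solutions. In the last three the potential is singular. Logarithmic tails were added in Ref.~\cite{super}, and the mechanism has since been extended to impurities \cite{imp} and curved backgrounds \cite{curved}.

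All these solutions saturate a Bogomolny bound \cite{bogo}, so they have no negative modes. This does not guarantee that they survive a perturbation. Campos, Simas and Bazeia \cite{campos}, who simulated collisions of short range solutions of this type, found a second zero mode that moves the $\phi$ kink away from the $\chi$ kink at no energy cost. For sufficiently long tails this mode is not normalizable, and the usual prescription of the moduli space approximation is to regard it as frozen \cite{manton,ward}; see Ref.~\cite{fb} for recent work on a soliton with such a mode. To our knowledge, its actual motion in the coupled system has not been determined.

In this work we first replace the examples of Ref.~\cite{bmm} with a general inversion, which gives every noncompact tail in a nonsingular model. This step is elementary, but it lets us choose the tails of the two fields independently. Our main result is then a necessary and sufficient condition on power-law tails for the structure to hold together under linear perturbations. Non-normalizability turns out to be insufficient, and the solutions that do hold together lie outside the family of Ref.~\cite{bmm}. We close with a model whose stability can be proved without linearization.

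\section{General considerations}

Following Refs.~\cite{blm,bmm}, we take
\be\label{lagr}
\mathcal L=\frac12f(\chi)\partial_\mu\phi\,\partial^\mu\phi+\frac12\partial_\mu\chi\,\partial^\mu\chi-V,
\qquad V=\frac{(1-\phi^2)^2}{2f(\chi)}+\frac12g_\chi^2 .
\ee
We call the model \emph{regular} if $f(\chi)$ and $g(\chi)$ are smooth on the whole line and $f>0$.

Let $\Phi=(\phi,\chi)$ and $W=\phi-\phi^3/3+g(\chi)$. With norms and gradients taken in the metric $f\,d\phi^2+d\chi^2$, one has $V=|\nabla W|^2/2$ and
\be\label{squares}
\mathcal L=\frac12|\Phi_t|^2-\frac12|\Phi_x-\nabla W|^2-\partial_xW .
\ee
The energy is minimized by static solutions of
\be\label{fo}
\phi'=\frac{1-\phi^2}{f(\chi)},\qquad \chi'=g_\chi .
\ee
Let $\chi=k(x)$ solve the second equation, with $k'>0$, and set $F(x)=f(k(x))$. Then
\be\label{sol}
\phi=\tanh(\xi(x)+\xi_0),\qquad \xi(x)=\int_0^x\frac{dx'}{F(x')} .
\ee
For $\xi_0=0$, the two energy densities and the total energy are
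\be
\rho_1=\frac{\sech^4\xi}{F},\qquad \rho_2=k'^2,\qquad E=\int(\rho_1+\rho_2)\,dx .
\ee
The constant $\xi_0$ places the $\phi$ kink relative to the $\chi$ kink. For a general configuration we measure this displacement with the Lorentz scalar
\be\label{Theta}
\Theta=\arctanh\phi-\xi\big(k^{-1}(\chi)\big).
\ee
It equals $\xi_0$ on the solution \eqref{sol} and on all its translations and boosts.

We write small fluctuations around the solution with $\xi_0=0$ as
\be
\delta\phi=\Big(c_1+\frac{c_2}{F}\Big)\sech^2\xi,\qquad \delta\chi=k'c_2 .
\ee
Here $c_2(t,x)$ is a local translation and $c_1(t,x)=\delta\Theta$. The first variations of $\phi_x-(1-\phi^2)/f$ and $\chi_x-g_\chi$ are $(c_1'+c_2'/F)\sech^2\xi$ and $k'c_2'$. Both squares in Eq.~\eqref{squares} vanish on the kink, so $c=(c_1,c_2)^T$ obeys
\be\label{lin}
G\,c_{tt}=(G\,c_x)_x,\qquad
G=\begin{pmatrix}F^2\rho_1&F\rho_1\\F\rho_1&\rho_1+\rho_2\end{pmatrix}.
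\ee
Notice that $c^TGc=\rho_1(Fc_1+c_2)^2+\rho_2c_2^2$. The two zero modes of Ref.~\cite{campos} are now the constant vectors $e_1$ and $e_2$.

A perturbation is \emph{localized} if its initial data are smooth and compactly supported. It then conserves the vector
\be
\Pi=\int G\,c_t\,dx ,
\ee
which can take any value. The component $\Pi_2$ is minus the momentum of the perturbation.

We shall also need an exact form of the nonlinear equations. Let $\partial_\pm=\partial_t\pm\partial_x$, let $\nabla_\pm$ be the corresponding covariant derivatives, and let $H$ be the covariant Hessian of $W$. The equations of motion are $\nabla_\mp\partial_\pm\Phi=-H\nabla W$. Since $\nabla_\mp\nabla W=H\partial_\mp\Phi$, the vectors $D_\pm=\partial_\pm\Phi\mp\nabla W$ satisfy
\be
\nabla_-D_+=-HD_-,\qquad \nabla_+D_-=HD_+ .
\ee
This is the Dirac equation familiar from supersymmetric extensions of the model. It implies
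\be\label{char}
\big|\partial_\mp|D_\pm|\big|\le\|H\|\,|D_\mp| .
\ee

In a regular model, smooth data of any size have a smooth evolution for all time. The argument is the one used for wave maps \cite{gu}. Since $V\ge0$, the energy in the sections of a backward light cone does not increase. In any smaller cone this bounds $\chi$, hence $f$ and $1/f$, and then $\phi$. Thus $H$ is bounded, and Eq.~\eqref{char} with Gronwall's inequality bounds the first derivatives of the fields. The solution of this semilinear system can therefore be continued.

\section{Models}

We first construct solutions with prescribed tails and then examine which of them hold together.

\subsection{Solutions with arbitrary tails}\label{secA}

Let $p(x)$ be any smooth function with $p'>0$ and $p(\pm\infty)=\pm1$. Let $k(x)$ be any smooth map of the line onto itself with $k'>0$. Equations \eqref{fo} are solved by $\phi=p$ and $\chi=k$ if and only if
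\be\label{inverse}
f(\chi)=\frac{1-p^2(x)}{p'(x)}\bigg|_{x=k^{-1}(\chi)},\qquad
g_\chi=k'(x)\Big|_{x=k^{-1}(\chi)} .
\ee
Both functions are smooth and positive. Hence \emph{every such pair of profiles solves the first order equations of a regular model}. The energy is $4/3+\int k'^2dx$, independently of $p$.

The standard kink can be deformed smoothly into $p$ through
\be
f_\beta=\frac{1+\beta}{1+\beta/f},\qquad \xi_\beta=\frac{x+\beta\xi}{1+\beta},\qquad 0\le\beta\le\infty .
\ee
The first model of Ref.~\cite{bmm} is the case $f=\cosh\chi$, with the vacuumless choice \cite{vac}
\be\label{gvac}
g=\alpha\arctan(\sinh\chi),\qquad k=\arcsinh(\alpha x).
\ee
With this $g$ and $\alpha=1$, the function $f=\sech(\sinh\chi)$ gives $\phi=\tanh(\sinh x)$. Double exponential tails therefore do not require a singular potential, and neither do taller towers of exponentials.

Equation \eqref{inverse} also reproduces any compact or half-compact profile with positive slope on the interval where $|p|<1$. In that case the model cannot be regular. If $f$ were smooth and positive at the edge, uniqueness for Eq.~\eqref{fo} would prevent $\phi$ from reaching $\pm1$.

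\subsection{Solutions with power-law tails}

We now take $F$ and $k'$ smooth, positive and even. For $x\to\infty$ we assume
\be\label{tails}
F=\frac{2x}{s}\big[1+O(x^{-\delta})\big],\qquad
\rho_2=a_2x^{-1-2r}\big[1+O(x^{-\delta})\big],
\ee
where $r,s,a_2>0$ and the expansions may be differentiated twice. Throughout, $\delta$ is a positive exponent that may decrease from line to line. It follows that $1-\phi$ falls as $x^{-s}$ and that
\be
\rho_1=a_1x^{-1-2s}\big[1+O(x^{-\delta})\big],\qquad a_1>0 .
\ee
The mode $e_1$ is normalizable only for $s>1$.

For a localized solution of Eq.~\eqref{lin}, we define the relative displacement and its time average by
\be
d(t)=c_1(t,0),\qquad \langle d\rangle_T=\frac1T\int_0^\infty e^{-t/T}d(t)\,dt .
\ee
Conservation of the energy of Eq.~\eqref{lin} bounds $c(t,x)-c(t,0)$ on each bounded interval. The perturbation thus remains locally bounded up to a translation exactly when $d(t)$ is bounded. With $n=\max(r,s)$, our main result is the following.

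\medskip
\noindent(i) \emph{The displacement $d(t)$ is bounded for every localized perturbation if and only if}
\be\label{crit}
r\le s<\frac12 .
\ee
\emph{In this range $d(t)\to K\Pi_2$ as $t\to\infty$, where $K$ depends only on the model. In particular, the relative position is restored if the perturbation carries no momentum.}

\medskip
\noindent(ii) \emph{Outside this range, for $s\ne1$ and for all $\Pi$ off one line in the plane, $\langle d\rangle_T$ is asymptotic to a nonzero multiple of $T^\gamma$, where}
\be\label{gamma}
\gamma=\begin{cases}1,&s>1,\\[2pt]
1-\dfrac{\min(1,\,2-2s)}{1+n-s},&s<1.\end{cases}
\ee
\emph{At $s=1/2$ there is an additional factor $\ln T$. At $s=1$, $|\langle d\rangle_T|$ grows at least as $T/\ln T$ when $\Pi_2=0\ne\Pi_1$.}
\medskip

To prove this, we use the Laplace transform $\hat c(\lambda,x)$ in time. For $\lambda>0$ consider
\be
Q_\lambda[c]=\int\big(c'^TGc'+\lambda^2c^TGc\big)\,dx .
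\ee
Its minimum under the condition $c(0)=v$ has the form $v^TM(\lambda)v$, and is attained at $c=\Psi(x)v$. The matrix $\Psi$ is even, solves $(G\Psi')'=\lambda^2G\Psi$ for $x\ne0$, and gives $M=-2G\Psi'(0^+)$. For a scalar weight, the relation between a power-law $G$ and a fractional power of $\lambda$ in $M$ is classical \cite{kasahara,cs}. Here the off-diagonal entries are essential.

The columns of $\Psi$ are $Q_\lambda$-orthogonal to all functions that vanish at the origin. Testing the transformed Eq.~\eqref{lin} with them gives
\be
M\hat c(\lambda,0)=b,\qquad b=\int\Psi^TG\,(c_t+\lambda c)\big|_{t=0}\,dx .
\ee
On the support of the data, the differential equation for $\Psi$ gives $\Psi e_i=e_i+O(|Me_i|+|\lambda|^2)$. Therefore, for small $\lambda$,
\be\label{dhat}
\hat d(\lambda)=\frac{b_1-M_{12}b_2/M_{22}}{M_{11}-M_{12}^2/M_{22}},\qquad
b_i=\Pi_i+O(|\lambda|+|Me_i|).
\ee
The time average is $\langle d\rangle_T=\lambda\hat d(\lambda)$ at $\lambda=1/T$.

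If a constant vector $v$ is normalizable, then
\be\label{norm}
\lim_{\lambda\to0}\lambda^{-2}v^TMv=\int v^TGv\,dx .
\ee
Indeed, $v$ is a trial function, which gives the upper bound. The minimizer then tends to $v$ on bounded intervals, and Fatou's lemma gives the lower bound. In particular, $M_{22}=\lambda^2[E+o(1)]$ for all $r$ and $s$.

\subsubsection{The case of drifting solutions}

For $s>1$, Eq.~\eqref{norm} holds for every $v$. Then $\langle d\rangle_T/T$ tends to the first component of $(\int G\,dx)^{-1}\Pi$. Only the convergence of $\int G\,dx$ is used here. The same linear drift thus occurs for bounded positive $F$, as in the double exponential example above.

For $s=1$, a trial function $(c_1,0)$ cut off at $|x|\sim1/\lambda$ gives $M_{11}=O(\lambda^2|\ln\lambda|)$. Take $\Pi_2=0$. Since $M_{12}^2\le M_{11}M_{22}$, the numerator in Eq.~\eqref{dhat} tends to $\Pi_1$. The denominator is positive and at most $M_{11}$, which proves the claim.

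Let now $s<1$. We introduce the length
\be
L=\lambda^{-1/(1+n-s)}
\ee
and write $x=Ly$, $c_1=u(y)$ and $c_2=2Lw(y)/s$. The rescaled coefficients are
\be\label{scaled}
\bar F=\frac{sF(Ly)}{2L},\qquad \bar\rho_1=L^{1+2s}\rho_1(Ly),\qquad \bar\rho_2=L^{1+2r}\rho_2(Ly).
\ee
As $L\to\infty$ they tend to $y$, $a_1y^{-1-2s}$ and $a_2y^{-1-2r}$. They are also bounded above and below by constant multiples of the same powers of $y_L=y+1/L$. In these variables
\be
M_{11}=\frac{8}{s^2}L^{-2n}\min\mathcal Q_L ,
\ee
where the minimum is taken with $u(0)=1$ and $w(0)=0$, and
\begin{align}\label{QL}
\mathcal Q_L=\int_0^\infty\Big[&L^{2(n-s)}\bar\rho_1(\bar Fu'+w')^2+L^{2(n-r)}\bar\rho_2w'^2\nonumber\\
&+\bar\rho_1(\bar Fu+w)^2+L^{2(s-r)}\bar\rho_2w^2\Big]dy .
\end{align}
If $\mathcal Q_L$ is bounded, the Schwarz inequality applied to its first two terms, together with $1/L\le y_L$, gives
\be\label{apriori}
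|u-1|+|w|/y_L=O(y_L^{\,n}).
\ee

There are three limiting problems. For $r=s$, all four terms survive with pure power weights. For $r<s$, the diverging factors force $w=0$ and leave $a_1\int y^{1-2s}(u'^2+u^2)dy$. For $r>s$, they force $yu'+w'=0$. The function $h=yu+w$ then satisfies $h'=u$ and $w'=-yh''$, and one is left with
\be\label{beam}
\int_0^\infty\big(a_2y^{1-2r}h''^2+a_1y^{-1-2s}h^2\big)dy,\qquad h(0)=0,\quad h'(0)=1 .
\ee
Each problem has a unique minimizer and a positive minimum.

Let us check that the minima and minimizers converge. We use Hardy's inequality,
\be
\int_0^\infty y^{-1-2a}v^2dy\le a^{-2}\int_0^\infty y^{1-2a}v'^2dy,\qquad a>0,\quad v(0)=0 .
\ee
It controls the errors made by cutting off $u-1$, $w$ or $h-y$ near the origin. Together with the terms without derivatives, it also controls a cutoff at infinity. In each limiting problem it therefore suffices to use smooth pairs $(u,w)$ that equal $(1,0)$ near the origin and vanish for large $y$.

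For $r\le s$ we insert such a pair directly in Eq.~\eqref{QL}. For $r>s$ we first replace $w$ by $-\int_0^y\bar Fu'\,dy$, which removes the first term and converges uniformly to $w$. This gives the upper bound on $\min\mathcal Q_L$. Conversely, a subsequence of the minimizers converges weakly in $H^1$ on compact subintervals of $(0,\infty)$. The limit obeys the constraint, and it keeps the boundary values because of Eq.~\eqref{apriori}. Lower semicontinuity gives the lower bound and identifies the limit as the minimizer. We conclude that
\be\label{M11}
M_{11}=\lambda^2L^{2-2s}[A+o(1)],\qquad A>0 .
\ee

We turn to $J=M_{12}/\lambda^2$. Pairing the minimizer with the normalizable mode $e_2$ in $Q_\lambda$, we get
\be\label{J}
J=\frac4sL^{1-2s}\int_0^\infty\bar\rho_1(\bar Fu+w)\,dy+\frac4sL^{1-2r}\int_0^\infty\bar\rho_2w\,dy .
\ee
In the first integral, the region $y>1$ contributes $O(1)$ by the Schwarz inequality. For $y<1$, Eq.~\eqref{apriori} allows us to replace $(u,w)$ by $(1,0)$, with an error of order $\int_0^1y_L^{n-2s}dy=O(1)$.

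For $r\ge s$, the same two estimates bound the second term of Eq.~\eqref{J} by a multiple of $L^{1-r-s}+L^{1-2r}\int_0^1y_L^{-r}dy$. This is $O(L^{1-2s})$ for $r=s$ and $o(L^{1-2s})$ for $r>s$.

For $r<s$ we need a better bound on $w$. Set $\|w\|^2=\int\bar\rho_2(w'^2+w^2)dy$. Stationarity of $\mathcal Q_L$ under multiplication of $w$ by a constant gives
\be\label{wstat}
L^{2(s-r)}\|w\|^2=-\int_0^\infty\Big[\frac{j\,w'}{\bar F}+\bar\rho_1(\bar Fu+w)w\Big]dy,
\qquad j=\bar\rho_1\bar F(\bar Fu'+w').
\ee
The part $y>1$ is $O(\|w\|)$, because $\bar\rho_1/\bar\rho_2$ is bounded there. For $y<1$ the flux $j$ is bounded, since $j(0)=-\min\mathcal Q_L$ and $j'=\bar\rho_1\bar F(\bar Fu+w)=O(y_L^{1-2s})$. Moreover, $\int_0^1|w'|\,dy/\bar F=O(\|w\|)$ and $|w|=O(y_L^{1+r}\|w\|)$. The whole right side of Eq.~\eqref{wstat} is then $O(\|w\|)$, so $\|w\|=O(L^{2(r-s)})$. As $\int\bar\rho_2|w|\,dy=O(\|w\|)$, the second term of Eq.~\eqref{J} is again $O(L^{1-2s})$.

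In all cases, therefore,
\be\label{Jasy}
J=\int_{-L}^{L}F\rho_1\,dx+O(L^{1-2s}).
\ee
This tends to a constant for $s>1/2$ and behaves as $8a_1\ln L$ for $s=1/2$. For $s<1/2$ and $r>s$, the estimates above and the convergence of the minimizers give the sharper result
\be\label{Jbeam}
L^{2s-1}J\to\frac{4a_1}{s}\int_0^\infty y^{-1-2s}h\,dy ,
\ee
where $h$ minimizes \eqref{beam}. We must show that this integral does not vanish.

The equation for $h$ is $a_2(y^{1-2r}h'')''+a_1y^{-1-2s}h=0$. With $\kappa=2+2r-2s$, the Mellin transform $\tilde h(z)=\int_0^\infty y^{z-1}h\,dy$ turns it into
\be
a_2\,z(z+1)(z+1+2r)(z+2+2r)\,\tilde h(z)+a_1\tilde h(z+\kappa)=0 .
\ee
A solution is
\be
\tilde h(z)=h_0\Big(\frac{\kappa^4a_2}{a_1}\Big)^{z/\kappa}\,
\frac{\Gamma\big(\frac{z+1}{\kappa}\big)\,\Gamma\big(\frac{z+1+2r}{\kappa}\big)\,\Gamma\big(\frac{z+2+2r}{\kappa}\big)}{\Gamma\big(1-\frac z\kappa\big)} .
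\ee
It is holomorphic for $\mathrm{Re}\,z>-1$ and decays exponentially along vertical lines. Its inverse transform thus decreases faster than any power at infinity. The first two poles are simple and lie at $z=-1$ and $z=-1-2r$. A positive $h_0$ makes the first residue equal to one, and then $h=y+O(y^{1+2r})$ and $h''=O(y^{2r-1})$ near the origin. The functional \eqref{beam} is finite on this solution, which is therefore the minimizer. The integral in Eq.~\eqref{Jbeam} equals $\tilde h(-2s)$, and this is positive.

Equations \eqref{M11} and \eqref{Jasy} imply $M_{12}^2=o(M_{11}M_{22})$. Equation \eqref{dhat} now reads
\be\label{law}
\langle d\rangle_T=\frac{T}{[A+o(1)]\,L^{2-2s}}\Big[\Pi_1+o(1)-\frac JE\big(\Pi_2+o(1)\big)\Big].
\ee
Inserting $L=T^{1/(1+n-s)}$ and the behavior of $J$ gives Eq.~\eqref{gamma}. This proves (ii). A bounded $d(t)$ has bounded averages, so it also proves that the condition \eqref{crit} is necessary.

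\subsubsection{The case of bound solutions}

We now assume $r\le s<1/2$. To control $d(t)$ itself, we continue Eq.~\eqref{dhat} to imaginary $\lambda$. Write $\lambda=\zeta/L$, with $|\zeta|=1$ and $\mathrm{Re}\,\zeta\ge0$, and set $\epsilon=L^{r-s}$. In the variables $(u,w/\epsilon)$, the weight in Eq.~\eqref{QL} is
\be
\bar G=Z_0^TZ_0,\qquad
Z_0=\begin{pmatrix}\bar F\sqrt{\bar\rho_1}&\epsilon\sqrt{\bar\rho_1}\\0&\sqrt{\bar\rho_2}\end{pmatrix}.
\ee
We need the $2\times2$ matrix solution of
\be\label{system}
X'=\bar G^{-1}P,\qquad P'=\zeta^2\bar GX
\ee
that decays at infinity when $\mathrm{Re}\,\zeta>0$. In terms of $\bar M=-P(0)X(0)^{-1}$, one has
\be\label{back}
M_{11}=\frac8{s^2}L^{-2s}\bar M_{11},\qquad
M_{12}=\frac4sL^{-1-2s}\frac{\bar M_{12}}{\epsilon},\qquad
M_{22}=2L^{-2-2r}\bar M_{22}.
\ee

We call a family of matrices \emph{tame} if its diagonal entries, and its off-diagonal entries divided by $\epsilon$, converge as $L\to\infty$ with error $O(L^{-\delta})$. The factor $\epsilon^2$ is either one or a negative power of $L$, so sums and products of tame families are tame. So are inverses, when the limit is invertible. For $L\ge1$, the sum of the absolute values of these four quantities is a submultiplicative norm. Hence the iteration of a Volterra equation whose coefficients are tame in $L^1$ also gives a tame result.

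Consider first $y\ge1$. The matrix $N=Z_0'Z_0^{-1}$ is upper triangular, with $N_{12}=-\epsilon(\bar F'/\bar F)\sqrt{\bar\rho_1/\bar\rho_2}$. By Eq.~\eqref{tails},
\be
yN_{11}\simeq\frac12-s,\qquad yN_{22}\simeq-\frac12-r,\qquad
\frac{yN_{12}}{\epsilon}\simeq-\sqrt{\frac{a_1}{a_2}}\;y^{r-s},
\ee
with errors $O((Ly)^{-\delta})$ that may be differentiated once. Define a rotation $R(y)$ by $R'=-\frac12(N-N^T)R$ and $R(1)=1$. It is tame uniformly in $y$: for $r<s$ its generator is tame in $L^1$, and for $r=s$ its angle is a fixed multiple of $\ln y$ plus $O(L^{-\delta})$.

With $Z=RZ_0$, the matrix $S=Z'Z^{-1}=\frac12R(N+N^T)R^T$ is symmetric. The substitution $X=Z^{-1}U$, $P=Z^T(U'-SU)$ then turns Eq.~\eqref{system} into
\be
U''=(\zeta^2+\mathcal V)U,\qquad \mathcal V=S'+S^2=O(y^{-2}).
\ee
The potential $\mathcal V$ is tame in $L^1(1,\infty)$. The required solution obeys
\be
U(y)=e^{-\zeta y}+\int_y^\infty\frac{\sinh\zeta(y'-y)}{\zeta}\,\mathcal V(y')U(y')\,dy' .
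\ee
It is continuous up to $\zeta=i$, which we take from now on. Then $X(1)$ and $P(1)$ are tame. The conserved flux, evaluated at infinity, is
\be\label{flux}
X^\dagger P-P^\dagger X=-2i .
\ee

For $y\le1$, the limit of $\bar G_{22}$ is not integrable at the origin. We remove it by setting
\be
\tilde P=P-\tau\Lambda X,\qquad \Lambda=\mathrm{diag}(0,1),\qquad \tau(y)=\int_y^1\bar G_{22}\,dy' .
\ee
The system becomes
\be\label{inner}
X'=\bar G^{-1}(\tilde P+\tau\Lambda X),\qquad
\tilde P'=-(\bar G-\bar G_{22}\Lambda)X-\tau\Lambda\bar G^{-1}(\tilde P+\tau\Lambda X).
\ee
Using $\epsilon\le y_L^{s-r}$, we find
\begin{align}
\bar G_{11}&=O(y_L^{1-2s}),&\bar G_{12}&=O(\epsilon\,y_L^{-2s}),&\tau&=O(y_L^{-2r}),\nonumber\\
(\bar G^{-1})_{11}&=O(y_L^{2s-1}),&(\bar G^{-1})_{12}&=O(\epsilon\,y_L^{2r}),&(\bar G^{-1})_{22}&=O(y_L^{1+2r}).
\end{align}
After the off-diagonal entries are divided by $\epsilon$, every coefficient in Eq.~\eqref{inner} is $O(y^{-2s}+y^{2s-1})$. This is integrable because $0<s<1/2$. For $y>L^{-1/2}$, each coefficient differs from its limit by $O(L^{-\delta})$ times this bound. The interval $y<L^{-1/2}$ contributes $O(L^{-\delta})$ to its $L^1$ norm. The coefficients are thus tame in $L^1(0,1)$, and $X(0)$ and $\tilde P(0)$ are tame.

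Equation \eqref{flux} also holds with $\tilde P$ in place of $P$. It shows that $X(0)$ is invertible for every $L$ and in the limit. Consequently
\be
\tilde M=-\tilde P(0)X(0)^{-1}=\bar M+\tau(0)\Lambda
\ee
is tame, and its imaginary part $[X(0)X(0)^\dagger]^{-1}$ is positive definite, also in the limit. Finally, $\tau(0)=L^{2r}E/2+O(1)$. With $\omega=1/L$, Eq.~\eqref{back} gives, at $\lambda=i\omega$,
\be
M_{11}=\omega^{2s}[A'+O(\omega^\delta)],\quad
M_{12}=\omega^{1+2s}[B'+O(\omega^\delta)],\quad
M_{22}=-\omega^2[E+O(\omega^\delta)],
\ee
where $\mathrm{Im}\,A'>0$. Substituting in Eq.~\eqref{dhat}, we obtain
\be\label{axis}
\hat d(i\omega)=\frac{B'\Pi_2}{A'E}\,\frac1\omega+O(\omega^{\delta-1}).
\ee
For every $\omega>0$, the imaginary part of $M(i\omega)$ is positive definite. Hence $M$ is invertible and $\hat d$ is continuous up to the positive imaginary axis.

The spectral theorem for $-G^{-1}\partial_xG\partial_x$ gives
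\be
d(t)=\int\cos(\omega t)\,d\nu_0(\omega)+\int\frac{\sin(\omega t)}{\omega}\,d\nu_1(\omega),
\ee
where $\nu_0$ and $\nu_1$ come from the initial position and velocity. These signed measures are finite, because evaluation at $x=0$ is continuous in the norm $Q_1^{1/2}$. They have no atom at $\omega=0$, since the only normalizable zero mode is $e_2$, whose first component vanishes.

By Stieltjes inversion and the continuity just established, both measures are absolutely continuous. For data with zero initial position, $d\nu_1=-(2\omega/\pi)\,\mathrm{Im}\,\hat d(i\omega)\,d\omega$. The Riemann--Lebesgue lemma removes the $\nu_0$ term, the frequencies $\omega>1$, and the integrable remainder in Eq.~\eqref{axis}. Since $\int_0^1\sin(\omega t)\,d\omega/\omega\to\pi/2$, we arrive at
\be
\lim_{t\to\infty}d(t)=-\frac{\Pi_2}{E}\,\mathrm{Im}\frac{B'}{A'} .
\ee
This completes the proof of (i).

\subsection{Solutions with the same profile and different fates}

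The long range kink of Ref.~\cite{bmm} has $f=\cosh\chi$ and $g$ as in Eq.~\eqref{gvac}. Thus
\be\label{bmmkink}
F=\sqrt{1+\alpha^2x^2},\qquad \phi=\tanh\Big(\frac{\arcsinh(\alpha x)}{\alpha}\Big),\qquad E=\frac43+\pi\alpha .
\ee
Here $s=2/\alpha$ and $r=1/2$, so the condition \eqref{crit} fails for every $\alpha$. For generic localized perturbations,
\be
\langle d\rangle_T\propto\begin{cases}
T,&\alpha<2,\\
T^{4/\alpha-1},&2<\alpha<4,\\
\ln T,&\alpha=4,\\
T^{(\alpha-4)/(3\alpha-4)},&\alpha>4,\end{cases}
\ee
and there are also unbounded perturbations at $\alpha=2$. The drift is slowest at $\alpha=4$, and making the tail longer than that makes it faster again. Indeed, for $\alpha>4$ the tail is governed by the fourth order problem \eqref{beam}. It follows the core only out to a distance $L\ll T$, and lags behind when the core is set in motion.

The remedy is to give $\chi$ a heavier tail. We take the regular model
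\be\label{new}
f(\chi)=\sqrt{1+\Big(\chi+\frac{\chi^3}{3}\Big)^2},\qquad g(\chi)=\alpha\arctan\chi .
\ee
The equation $\chi'=\alpha/(1+\chi^2)$ integrates to $\chi+\chi^3/3=\alpha x$, so
\be
\chi(x)=2\sinh\Big(\frac13\arcsinh\frac{3\alpha x}{2}\Big),\qquad \rho_2=\frac{\alpha^2}{(1+\chi^2)^2} .
\ee
The functions $F$, $\phi$ and $\rho_1$, as well as the total energy, are exactly those of Eq.~\eqref{bmmkink}. However, $\rho_2$ now falls as $|x|^{-4/3}$, which means $r=1/6$. The kink of the model \eqref{new} therefore holds together precisely for
\be
4<\alpha\le12 .
\ee
For larger $\alpha$, one can use Eq.~\eqref{inverse} with $k'=(1+x^2)^{-(1+2r)/4}$ and any $0<r\le2/\alpha$.

\subsection{Solution with nonlinear stability}

At $s=1/2$ and $r\le s$, the growth in Eq.~\eqref{law} comes only from the term $J\Pi_2/E$. This suggests looking at an infinitely heavy background. We take
\be\label{nl}
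g=\alpha\chi,\qquad f=\cosh^4\big(\xi(\chi/\alpha)\big),
\ee
where the function $\xi(x)$ is defined by
\be
x=\int_0^\xi\cosh^4v\,dv=\frac{3\xi}{8}+\frac{\sinh2\xi}{4}+\frac{\sinh4\xi}{32} .
\ee
The model is regular. Its solution is $\chi=\alpha x$ and $\phi=\tanh\xi(x)$, with the long range tail $1-\phi\simeq1/(4\sqrt x)$. The $\phi$ kink has energy $4/3$, and the background has uniform energy density.

Consider a localized perturbation, with no symmetry assumed, and measure its initial size by
\be
\sigma=\sup_x\big(|\Theta|+|\chi-\alpha x|\big)+\int\big(|D_+|+|D_-|\big)dx .
\ee
We show that, \emph{for $\alpha>2$ and small $\sigma$, the solution of the full equations obeys $|\Theta|+|\chi-\alpha x|=O(\sigma)$ uniformly in space and time. As $t\to\infty$, it converges at every point to a static kink.}

Write $\Xi=\xi(\chi/\alpha)$, so that $\phi=\tanh(\Xi+\Theta)$ and $\alpha f_\chi=4\tanh\Xi$. In the orthonormal frame along the coordinate axes, the Hessian is
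\be
H_{\phi\phi}=\frac{2(\tanh\Xi-\phi)}{f},\qquad
H_{\phi\chi}=-\frac{2(1-\phi^2)\tanh\Xi}{\alpha f^{3/2}},\qquad H_{\chi\chi}=0 .
\ee
Suppose that $|\Theta|\le\eta$ and $|\chi/\alpha-x|\le\eta$ for $0\le t\le T$. Since $\xi'\le1$, we also have $|\Xi-\xi(x)|\le\eta$. The inequality $\sech(a+b)\le e^{|b|}\sech a$ then gives
\be
\|H\|\le m(x)=2e^{8\eta}\Big[\eta+\frac{|\tanh\xi(x)|+\eta}{\alpha}\Big]\sech^6\xi(x).
\ee
Because $dx=\cosh^4\xi\,d\xi$, the integral $m_0=\int m\,dx$ tends to $2/\alpha$ as $\eta\to0$. We fix $\eta>0$ such that $m_0<1$.

We integrate Eq.~\eqref{char} along characteristics and then over $0\le t\le T$. For $D_+$ this gives
\be
\int_0^T|D_+|(t,x)\,dt\le\int_x^\infty|D_+|(0,x')\,dx'+\int_x^\infty m(x')\int_0^T|D_-|(t,x')\,dt\,dx' .
\ee
The same inequality holds with $D_+$ and $D_-$ exchanged and the integrals taken over $x'<x$. The vectors $D_\pm$ are continuous and compactly supported for $t\le T$, so we may add the two inequalities and take the supremum over $x$. The result is
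\be\label{L1}
\sup_x\int_0^T\big(|D_+|+|D_-|\big)dt\le\frac{\sigma}{1-m_0} .
\ee

Now $\Phi_t=(D_++D_-)/2$, while $f\ge1$ and $\sqrt f\,(1-\phi^2)\ge e^{-2\eta}$. Hence
\be
|\chi_t|\le|\Phi_t|,\qquad
|\Theta_t|=\Big|\frac{\phi_t}{1-\phi^2}-\frac{\chi_t}{\alpha f}\Big|\le\Big(e^{2\eta}+\frac1\alpha\Big)|\Phi_t| .
\ee
At each $x$, the total variations of $\chi$ and $\Theta$ in time are thus $O(\sigma)$, with a constant independent of $x$ and $T$. For small $\sigma$ this improves the assumed bounds to $\eta/2$, so by continuity they hold for all time. Finite total variation also implies that both fields have limits as $t\to\infty$.

It remains to identify the limit. We have $\Phi_x-\nabla W=(D_+-D_-)/2$. On any bounded interval, Eq.~\eqref{L1} makes this vector tend to zero in $L^1$ along a sequence of times. By dominated convergence, the limit satisfies the integral form of Eq.~\eqref{fo}, so it is a static kink.

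\section{Ending comments}

We have shown that the mechanism of Ref.~\cite{bmm} produces every noncompact tail in a model whose evolution is regular for all time. For power-law tails, we found that the two constituents stay together under localized linear perturbations exactly when $r\le s<1/2$. In words, the energy density of $\phi$ must fall more slowly than $1/x^2$, and that of $\chi$ must fall no faster than that of $\phi$. The binding is purely dynamical, since all relative positions have the same static energy. The model \eqref{new} realizes it in closed form, and the model \eqref{nl} shows that a long tail can also prevent the drift in the nonlinear theory.

The classification concerns the linearized equations around symmetric solutions, and the exponents in Eq.~\eqref{gamma} refer to time averages. Where the displacement grows, the linear theory describes only the onset of fragmentation. Functions $f$ with zeros or poles on the solution are not covered. The nonlinear result uses a background of infinite energy, and we have not proved nonlinear stability for the finite energy kinks in the range \eqref{crit}.

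That last problem is the most direct continuation of this work. It would also be useful to compare collisions in the two models that share the profile \eqref{bmmkink}, along the lines of Ref.~\cite{campos}. Since they have the same $\phi$ profile and the same energy, any difference would expose the role of the constricting field.

\end{document}
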